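# Transversals, orthogonal mates and Kirkman resolutions are NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is NP-complete to decide whether a Latin square has a transversal, whether a Latin square has an orthogonal mate, and whether a Steiner triple system is resolvable. In each case the input is a complete design. We also determine exactly when a small perturbation of the addition table of $\mathbb F_4^D$ has an orthogonal mate.

## 1. Introduction

We regard a Latin square as a set of triples (row, column, symbol), called *cells*. Rows, columns and symbols form three disjoint sets of *points*. A *matching* is a set of cells no two of which share a point, and a *transversal* is a matching covering every point. A Latin square has an *orthogonal mate* if and only if its cells can be partitioned into transversals. Similarly, a Steiner triple system is *resolvable* if its triples can be partitioned into *parallel classes*, each of which partitions the point set.

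These notions go back to Euler and Kirkman. We determine the complexity of recognising them.

**Theorem 1.** *The following problems are NP-complete under deterministic polynomial-time many-one reductions.*

*(a) Does a given Latin square have a transversal?*

*(b) Does a given Latin square have an orthogonal mate?*

*(c) Is a given Steiner triple system resolvable?*

By (c), computing the chromatic index of a Steiner triple system is NP-hard. There is also a consequence for graphs. The intersection graph of the cells of a Latin square of order $n$ is strongly regular, as is its complement. It has independence number $n$ exactly when there is a transversal, and chromatic number $n$ exactly when there is a mate. Hence **computing the independence number, clique number or chromatic number is NP-hard for strongly regular graphs.**

### Previous results

The earlier hardness results concern less constrained inputs or different questions.

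- Colbourn [5] proved that triangle decomposition of tripartite graphs and completion of partial Latin squares are NP-complete. The first result implies the analogue of (a) for *partial* Latin squares. Le and Pfender [15] proved hardness of rainbow matching in several classes of edge-coloured graphs.
- Vaughan [22] proved that, given a partition of an $n\times n$ grid into $n$ regions of size $n$, it is NP-complete to decide whether some Latin square has every symbol in every region. Problem (b) is the special case in which the regions are the symbol classes of a Latin square.
- Li and Toulouse [16] proved that deciding whether a *partial* Steiner triple system has a parallel class is NP-complete. Phelps and Rödl [19] proved hardness of colouring the *points* of Steiner triple systems.

To our knowledge, none of (a)–(c) was previously known to be NP-hard. The difficulty is that complete designs offer many ways to bypass a gadget. Every Latin square of large order $n$ has a matching of size $n-1$ (Montgomery [17]), and almost every Latin square has a mate (Bowtell and Montgomery [2]).

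### Method

We follow the strategy that Bryant, De Vas Gunasekara and Horsley [3], building on Colbourn [4], used for small embeddings of partial Steiner triple systems. A sparse triangle-decomposition problem encoding 3-edge-colouring is placed inside a large *background* design. A count with no slack forces every global solution to solve the sparse problem. Conversely, the background extends every solution of the sparse problem.

Our counts use group labels. If points are labelled by an abelian group $\Gamma$, the *defect* of a cell with labels $(r,c,s)$ is $s-r-c$. A set of cells is *zero-sum* if its defects sum to zero. Write
$$C(\Gamma)=\{(a,b,a+b):a,b\in\Gamma\}$$
for the addition table. The background for (b) and (c) is provided by the following structural result.

**Theorem 2.** *Let $P$ be a Latin square whose rows, columns and symbols are indexed by $V=\mathbb F_2^d$. Let $N$ be its set of cells of nonzero defect, and suppose $\nu=|N|\ge1$. Let $W=\mathbb F_4^D$, where $2^{D-d}\ge2000\nu$, and regard $V\subseteq\mathbb F_4^d\subseteq W$. Let $L$ be obtained from $C(W)$ by replacing the subsquare $C(V)$ with $P$.*

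*Then $L$ has an orthogonal mate if and only if $N$ can be partitioned into zero-sum matchings.*

Müyesser and Pokrovskiy [18] proved related zero-sum criteria for a single transversal in large subarrays of group tables. Theorem 2 concerns a full decomposition.

Besides König's theorem on regular bipartite graphs, we use two published results.

- **Holyer [12].** Deciding whether a cubic graph is 3-edge-colourable is NP-complete.
- **Evans [9].** A partial Latin square of order $q$ using at most $q/2$ rows, at most $q/2$ columns and at most $q/2$ symbols can be completed. The proof uses bipartite matchings and gives a polynomial-time algorithm.

## 2. Preliminaries

Suppose every element of $\Gamma$ labels exactly $q$ rows, $q$ columns and $q$ symbols of a Latin square. Summing labels shows that every transversal has total defect
$$-q\sum_{g\in\Gamma}g. \tag{1}$$
This is the standard Delta Lemma; see [7, 10, 23].

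The *point sum* of a formal integer combination of triples is obtained by replacing each triple with the formal sum of its three points.

**Lemma 3.** *A list of $\ell$ triples in $\Gamma^3$ with total defect zero has the same point sum as some sum of $3\ell$ cells of $C(\Gamma)$ with signs $\pm1$.*

*Proof.* Let the triples be $(a_i,b_i,c_i)$, and let $\sigma_i$ be the sum of the first $i$ defects, so that $\sigma_0=\sigma_\ell=0$. Write $[a,b]=(a,b,a+b)$ and take
$$\sum_{i=1}^{\ell}\bigl([a_i,b_i]+[\sigma_i,c_i-\sigma_i]-[\sigma_{i-1},c_i-\sigma_i]\bigr).$$
In the $i$th summand the third cell has symbol $a_i+b_i$. So this summand contributes row $a_i$, column $b_i$ and symbol $c_i$, plus row $\sigma_i$ minus row $\sigma_{i-1}$. The last terms telescope. ∎

A *$\lambda$-fold triangle decomposition* of a graph assigns nonnegative integer weights to its triangles so that each edge receives total weight $\lambda$. In a tripartite graph with parts numbered $0,1,2$, let $E_j$ be the set of edges missing part $j$. The next proof adapts the torus gadgets of Holyer [13] and Colbourn [5].

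**Lemma 4.** *For each $\lambda\in\{1,4\}$, it is NP-hard to decide whether a tripartite graph, given with its parts and satisfying $|E_0|=|E_1|=|E_2|>0$, has a $\lambda$-fold triangle decomposition.*

*Proof.* Given a cubic graph $G$, introduce nonnegative integer variables $a_{e,i},b_{e,i}$ for $e\in E(G)$ and $i\in\{1,2,3\}$. Impose, for all edges $e$, vertices $v$ and indices $i$,
$$a_{e,1}+a_{e,2}+a_{e,3}=\lambda,\qquad \sum_{e\ni v}a_{e,i}=\lambda,\qquad a_{e,i}+\lambda b_{e,i}=\lambda. \tag{2}$$
The last equation forces $a_{e,i}\in\{0,\lambda\}$. So (2) is solvable exactly when $G$ is 3-edge-colourable. Count $\lambda b_{e,i}$ as $\lambda$ occurrences of $b_{e,i}$. Each variable then occurs at most four times.

For each variable take a copy of the triangulated torus on $\mathbb Z_{30}^2$, in which $v$ is joined to $v\pm(1,0)$, $v\pm(0,1)$ and $v\pm(1,1)$. Put $(x,y)$ in part $x+y\bmod3$. The triangles are the *black* faces $\{v,v+(1,0),v+(1,1)\}$ and the *white* faces $\{v,v+(0,1),v+(1,1)\}$. Each edge lies in one face of each colour.

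For each occurrence of the variable, delete the three edges of a black face, using a different $v\in\{0,15\}^2$ each time. This also destroys three white faces. It leaves a hole whose *rim* is an induced hexagon with parts $0,1,2,0,1,2$ in cyclic order. Each rim edge lies in exactly one surviving face, which is black.

For each equation, identify the rims of all occurrences in it to a single hexagon, respecting parts. Call the resulting graph $J$. The deletions and identifications preserve $|E_0|=|E_1|=|E_2|$. Since rims are induced, and distinct rims in a torus are at distance more than three, $J$ is simple and its triangles are exactly the surviving faces.

The surviving faces of one torus are connected through non-rim edges. The conditions on non-rim edges therefore say precisely that, in each torus, the black faces have a common weight $t$ and the white faces have weight $\lambda-t$. Taking $t$ as the value of the variable, the conditions on rim edges are precisely (2). Every solution of (2) has all values in $[0,\lambda]$, so the two problems are equivalent. ∎

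All three problems in Theorem 1 are clearly in NP, so only hardness remains.

## 3. Transversals: proof of Theorem 1(a)

Let $J$ be as in Lemma 4 with $\lambda=1$, and identify each $E_j$ with $[k]=\{1,\dots,k\}$. Two edges lie in at most one triangle. So the triangles, viewed as triples of edges, form a partial Latin square $H\subseteq[k]^3$. The graph $J$ has a triangle decomposition exactly when $H$ has a matching of size $k$.

By Evans's theorem, extend $H$ to a Latin square $Q$ on $[2k]$. Put $m=6k$.

**A block.** We define a Latin square $B$ on $\mathbb Z_m$ that agrees with $C(\mathbb Z_m)$ outside rows $-1,0,1$. These three rows must decompose the cubic bipartite graph joining each column $b$ to the symbols $b-1,b,b+1$.

Give row $0$ the perfect matching $0\mapsto1$, $1\mapsto0$, and $b\mapsto b$ otherwise. Split the remaining edges into two perfect matchings. Give the one containing $2\mapsto3$ to row $-1$, and the other to row $1$. Representing defects by integers, we have:

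- row $-1$ has defects in $\{0,1,2\}$ and contains $(-1,2,3)$;
- row $1$ has defects in $\{-2,-1,0\}$;
- in row $0$, the cell $(0,0,1)$ has defect $1$, the cell $(0,1,0)$ has defect $-1$, and all others have defect $0$.

Rows of this kind are used to constrain transversals in [7, 10, 23].

**The gadget.** Let $P$ be the Latin square on $\mathbb Z_m\times[2k]$ with cells
$$((a,x),(b,y),(c,z)),\qquad (x,y,z)\in Q,$$
where $(a,b,c)$ ranges over $B$ if $(x,y,z)\in H$, and over $C(\mathbb Z_m)$ otherwise. Label every point by its first coordinate. Let $X$ consist of the rows $\{0,-1\}\times[k]$, the columns $\{0,2\}\times[k]$ and the symbols $\{1,3\}\times[k]$.

**Lemma 5 (the background).** *Let $q=10m^3+m+1$. In polynomial time one can construct a Latin square $L$ on $\mathbb Z_m\times[q]$, labelled by first coordinates, such that:*

1. *$P$ is a subsquare, and every cell outside $P$ has defect zero;*
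2. *some matching $M$ covers exactly the points outside $X$.*

*Proof.* Take $m+1$ copies of every label for each of rows, columns and symbols, and remove the labels of $X$. In $X$, the sum of the symbol labels minus the row and column labels is $3k=m/2$. The corresponding sum before removal is also $m/2$ modulo $m$. So the remaining labels, grouped arbitrarily into triples, have total defect zero.

Lemma 3 explicitly gives integer weights $w_0(a,b)$ on the cells $(a,b,a+b)$ with the same point sum. They satisfy $|w_0(a,b)|\le3m(m+1)\le4m^2$. Put $w=w_0+10m^2$, so that $6m^2\le w\le14m^2$.

For each $(a,b)$, create $w(a,b)$ empty triples, with slots for a row labelled $a$, a column labelled $b$ and a symbol labelled $a+b$. By the choice of $q$, the number of slots of each kind and label equals the number of such points outside $X$.

The square $P$ has $m^2$ points. We can therefore greedily place its points outside $X$ in different triples. Fill the remaining slots with the remaining points outside $X$, respecting labels. This gives a set $M$ of disjoint triples, each containing at most one point of $P$.

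For each $(a,b)$, take the cells of $Q$ together with the second coordinates of the triples of $M$ labelled $(a,b,a+b)$. No two of these share two points, so they form a partial Latin square on $[q]$. It has at most $4k^2+14m^2<q/2$ cells. Complete it to a Latin square $Q_{a,b}$. The cells
$$((a,x),(b,y),(a+b,z)),\qquad (x,y,z)\in Q_{a,b},$$
form a Latin square containing $M$ in which all defects are zero. It has a subsquare on $\mathbb Z_m\times[2k]$ containing no cell of $M$. Replace this subsquare with $P$. ∎

Suppose $H$ has a matching of size $k$. For each of its cells $(x,y,z)$, take
$$((0,x),(0,y),(1,z))\quad\text{and}\quad((-1,x),(2,y),(3,z)).$$
These cells of $P$ partition $X$. Together with $M$ they form a transversal of $L$.

Conversely, suppose $L$ has a transversal. Since $q$ is odd, (1) shows that its total defect is $3k$ modulo $6k$. Nonzero defects occur only in rows $(-1,x),(0,x),(1,x)$ with $x\in[k]$. For each $x$, these three rows contribute between $-3$ and $3$. So the integer total is $3k$ or $-3k$, and each of these rows attains its corresponding extreme value.

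If the total is $3k$, then for each $x\in[k]$ the transversal contains a cell $((0,x),(0,y),(1,z))$ with $(x,y,z)\in H$. These cells are disjoint, so the $k$ triples $(x,y,z)$ form a matching in $H$. If the total is $-3k$, the same argument applies to the cells $((0,x),(1,y),(0,z))$. This proves Theorem 1(a). ∎

## 4. Proof of Theorem 2

The elements of $W$ sum to zero. By (1), every transversal of $L$ meets $N$ in a zero-sum matching. This proves necessity.

For sufficiency, let $(N_\kappa)$ be a partition of $N$ into nonempty zero-sum matchings, indexed by *colours* $\kappa$. Put $O=C(V)\setminus P$. Then $L=(C(W)\setminus O)\cup N$. Also $|O|=\nu$, and $O$ and $N$ have the same point sum.

We first build an absorber in a larger vector space, and later project it into $W$. Steps 2 and 3 follow the splitting and cancellation method of Keevash [14]; see also [6]. Here the exchanges must take place inside an addition table. *Adjoining new vectors* always means adding a direct summand to the current space.

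### Flags and switches

A *flag* is a pair $(e,\kappa)$ consisting of a cell and a colour. It uses four *resources*: the cell $e$, and the three pairs $(p,\kappa)$ with $p$ a point of $e$. Let $\partial(e,\kappa)$ be their formal sum, and extend $\partial$ linearly. A set of flags is *proper* if no resource is used twice. A decomposition into transversals is a set of flags using every cell and every (point, colour) pair exactly once.

The addition table of any $\mathbb F_4$-space has a *standard decomposition*, given by the colouring
$$\mu(r,c,s)=\omega r+c,$$
where $\omega\in\mathbb F_4\setminus\mathbb F_2$ is fixed. Indeed, $\mu(e)$ and any one coordinate of $e$ determine $e$.

Let $e$ be a cell in the addition table of an $\mathbb F_2$-space, and let $U$ be a two-dimensional subspace. The subsquare $e+C(U)$ is a copy of $C(\mathbb F_4)$, so it splits into four transversals. Given two of them, $T$ and $T'$, and distinct colours $\kappa,\eta$, put
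$$\Sigma=(T\times\{\kappa\})\cup(T'\times\{\eta\}),\qquad
\Sigma'=(T\times\{\eta\})\cup(T'\times\{\kappa\}).$$
We call $(\Sigma,\Sigma')$ a *switch*. Both sides are proper sets of eight flags, and $\partial\Sigma=\partial\Sigma'$.

Define the following sum of distinct resources:
$$Z=\sum_{e\in O}e+\sum_\kappa\ \sum_{p\text{ covered by }N_\kappa}(p,\kappa).$$
Steps 1–3 construct an $\mathbb F_2$-space $V'\supseteq V$ and proper sets $A^+,A^-$ of flags on $C(V')$ with
$$\partial A^+=\partial A^-+Z,\qquad |A^+|\le140\nu. \tag{3}$$

### Step 1: a signed solution

By Lemma 3, there is a signed sum $X_\kappa$ of $3|N_\kappa|$ cells of $C(V)$ with the same point sum as $N_\kappa$. Give its terms colour $\kappa$. The signed sum $\sum_{e\in O}e-\sum_\kappa X_\kappa$ has point sum zero. Give all its terms one additional colour. Together these give
$$Z=\sum_{i=1}^{t}\epsilon_i\,\partial(e_i,\kappa_i),\qquad t=7\nu,\quad \epsilon_i=\pm1,\quad e_i\in C(V).$$

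Call a resource *old* if it is a cell of $C(V)$, or a point of $C(V)$ paired with a colour introduced so far.

### Step 2: splitting

For each $i$, adjoin a new two-dimensional space $U_i$ and a new colour $\eta_i$. Take a switch $(\Sigma_i,\Sigma_i')$ on $e_i+C(U_i)$ with colours $\kappa_i,\eta_i$ and with $(e_i,\kappa_i)\in\Sigma_i$. In the signed sum, replace $(e_i,\kappa_i)$ by
$$\Sigma_i'-\bigl(\Sigma_i\setminus\{(e_i,\kappa_i)\}\bigr).$$
The image of the sum under $\partial$ is still $Z$.

The only old resources of the $i$th switch are the four used by $(e_i,\kappa_i)$. They now lie in four different flags of $\Sigma_i'$. These are $(e_i,\eta_i)$ and three flags $(f,\kappa_i)$, where $f$ meets $e_i$ in one point. The other two points of each such $f$ have nonzero $U_i$-component.

Every other resource of this switch involves $\eta_i$ or a point with nonzero $U_i$-component, so it belongs to no other switch. Consequently:

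- each flag uses at most one old resource;
- each non-old resource that occurs is used by exactly one positive flag and exactly one negative flag.

### Step 3: cancellation

Each old resource has coefficient $0$ or $1$ in $Z$. So we can pair every negative flag using it with a distinct positive flag using it, leaving at most one positive flag unpaired.

Consider a pair $F^+,F^-$ using the old resource $\rho$. The two flags come from different indices $i,j$ and share only $\rho$, so they use seven resources in all. We construct a switch with $F^+\in\Sigma$ and $F^-\in\Sigma'$ such that

> $(*)$ apart from those seven, its resources are not old and occur in no other switch of Steps 2 and 3.

*Case 1: $\rho$ is a cell $e$.* Then $F^+=(e,\eta_i)$ and $F^-=(e,\eta_j)$. Adjoin a new two-dimensional space $U$. Take a switch on $e+C(U)$ with colours $\eta_i,\eta_j$ and with $e\in T$. Every resource other than the seven involves a point with nonzero $U$-component, which gives $(*)$.

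*Case 2: $\rho=(p,\kappa)$.* The equation $r+c+s=0$ is symmetric in its coordinates, so we may assume that $p$ is a row. Then $F^+=(f,\kappa)$ and $F^-=(f',\kappa)$, where
$$f=(p,c,s),\qquad f'=(p,c+u,s+u).$$
Here $u\in V\oplus U_i\oplus U_j$ has nonzero components in both $U_i$ and $U_j$.

Adjoin a new vector $z$ and a new colour $\eta$, and split $f+C(\langle u,z\rangle)$ into transversals. The cells $f,f'$ share a row, so they lie in different transversals $T,T'$. Take the corresponding switch with colours $\kappa,\eta$.

The twelve points of this subsquare are the five points of $f$ and $f'$, six points involving $z$, and the *exceptional* row $p+u$. The points involving $z$ lie in no other subsquare of Steps 2 and 3.

The same is true of the exceptional row. It has nonzero components in exactly two of the spaces $U_1,\dots,U_t$, namely $U_i$ and $U_j$, and involves no vector adjoined in Step 3. It could therefore recur only as the exceptional row of another pair coming from $i$ and $j$. But each index supplies only one flag using an old (row, colour) resource.

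Finally, $f$ and $f'$ are the only cells on their five points. So every resource other than the seven involves $\eta$, the exceptional row, or a point involving $z$. This gives $(*)$.

Now, for every pair, replace $F^+-F^-$ by
$$\bigl(\Sigma'\setminus\{F^-\}\bigr)-\bigl(\Sigma\setminus\{F^+\}\bigr).$$
This preserves the image under $\partial$ and removes both uses of $\rho$. Within the replacement, the other three resources of $F^+$ are each used once, positively. Those of $F^-$ are each used once, negatively. Each remaining resource of the switch is used once with each sign.

By $(*)$, the positive flags now form a proper set $A^+$ and the negative flags form a proper set $A^-$. There were at most $8t$ positive flags after Step 2. There are at most $2t$ pairs, and each adds six positive flags. So $|A^+|\le20t=140\nu$, proving (3).

### Step 4: placing $A^+$ in a decomposition

Let $\widehat W$ be obtained from $V'\otimes_{\mathbb F_2}\mathbb F_4$ by adjoining a new $\mathbb F_4$-basis vector $w_\kappa$ for each colour $\kappa$. Identify $\kappa$ with $w_\kappa$.

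For $(e,\kappa)\in A^+$, put $v=w_\kappa+\mu(e)$. On the subsquare $e+C(\mathbb F_4v)$, the standard colouring takes each value in $\mu(e)+\mathbb F_4v$ on a transversal. Interchanging the colours $\mu(e)$ and $w_\kappa$ there is a switch. Its first side consists of standard flags, and its second side contains $(e,\kappa)$.

We claim that the switches of distinct flags $(e,\kappa),(e',\kappa')\in A^+$ share no resource. Properness gives $e\ne e'$. A common point of the two subsquares gives an equation
$$p+\alpha\bigl(w_\kappa+\mu(e)\bigr)=p'+\alpha'\bigl(w_{\kappa'}+\mu(e')\bigr), \tag{4}$$
where $p,p'$ are corresponding coordinates of $e,e'$ and $\alpha,\alpha'\in\mathbb F_4$.

Suppose $\kappa\ne\kappa'$. Then $\alpha=\alpha'=0$, so the common point belongs to both $e$ and $e'$. There is at most one such point, so the subsquares share no cell. If there is such a point, then $\mu(e)\ne\mu(e')$, so the switches use disjoint pairs of colours.

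Suppose $\kappa=\kappa'$. By properness $e$ and $e'$ are disjoint, so $e+e'=(a,b,a+b)$ with $a,b,a+b$ nonzero in $V'$. Thus $a,b$ are independent over $\mathbb F_2$, and hence over $\mathbb F_4$ in $V'\otimes\mathbb F_4$. Equation (4) gives $\alpha=\alpha'$ and
$$\alpha(\omega a+b)\in\{a,b,a+b\},$$
which is impossible. This proves the claim.

### Step 5: projection

Let $S\subseteq\widehat W$ be the set of vectors occurring as points or colours in the switches of Step 4. Then $|S|\le14\cdot140\nu<2000\nu$.

Write $\widehat W=\mathbb F_4^d\oplus R$ and $W=\mathbb F_4^d\oplus\mathbb F_4^{D-d}$, where $\mathbb F_4^d=V\otimes\mathbb F_4$. Let $\psi:\widehat W\to W$ be the direct sum of the identity and a uniformly random $\mathbb F_4$-linear map $R\to\mathbb F_4^{D-d}$. A given nonzero vector lies in its kernel with probability at most $4^{-(D-d)}$. Since $|S|^2<4^{D-d}$, we can fix $\psi$ to be injective on $S$.

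The map $\psi$ sends cells to cells, commutes with $\mu$, and fixes $V$. So the images of the switches in Step 4 still share no resource, and their first sides lie in the standard decomposition of $C(W)$. Perform all of them. The result is a decomposition of $C(W)$ containing $\psi(A^+)$.

Replace $\psi(A^+)$ with $\psi(A^-)$. By (3), the resulting set of flags is proper. Its unused resources are exactly the cells of $O$ and the pairs $(p,\psi(w_\kappa))$ with $p$ covered by $N_\kappa$. Add the cells of each $N_\kappa$ in colour $\psi(w_\kappa)$. This decomposes $L$ into transversals. ∎

## 5. Orthogonal mates: proof of Theorem 1(b)

Let $J$ be as in Lemma 4 with $\lambda=4$ and $|E_j|=k$. Discard isolated vertices. Let $V$ be the direct sum of the following $\mathbb F_2$-spaces, each of the least possible dimension:

- for each $j$, a space spanned by a nonzero vector $\tau_j$;
- for each $j$, a space containing distinct vectors $\beta_x$ for $x\in E_j$;
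- for each part of $J$, a space containing distinct nonzero vectors $\gamma_v$ for its vertices $v$;
- a space containing distinct vectors $h_0,h_1,h_2$;
- a space containing distinct vectors $c_{x,i}$ for $x\in E(J)$ and $i\in\{0,1\}$.

Then $d=\dim V=O(\log(k+1))$. For $x=uv\in E_j$ and $i\in\{0,1\}$, put
$$g_{x,i}=\tau_j+\beta_x+i(\gamma_u+\gamma_v).$$
Consider the $2\times2$ subsquare of $C(V)$ on rows $h_j+\{0,g_{x,i}\}$ and columns $c_{x,i}+\{0,g_{x,i}\}$. We say it belongs to *family* $j$. Distinct subsquares share no column or symbol, and subsquares in different families share no row.

Interchange the two symbols in each of these subsquares, and call the resulting Latin square $P$. Let $I_{x,i}$ be the set of four new cells in the subsquare indexed by $(x,i)$. They all have defect $g_{x,i}$, and any two of them share a point. Call the two in row $h_j$ *inner* and the other two *outer*. The set of cells of nonzero defect is $N=\bigcup I_{x,i}$, of size $24k$.

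**Lemma 6.** *The set $N$ can be partitioned into zero-sum matchings if and only if $J$ has a 4-fold triangle decomposition.*

*Proof.* Suppose such a partition exists. The $\tau_j$-coordinate shows that each class contains an even number of cells of family $j$. The $4k$ inner cells of this family share a row, so they lie in $4k$ different classes. Each of these classes needs an outer cell of the family, and there are only $4k$ outer cells. Hence every class contains either no cell of family $j$, or exactly one inner and one outer cell.

In the latter case, the $\beta$-coordinates show that the two cells belong to the same edge $x=uv$. They are disjoint, so one lies in $I_{x,0}$ and the other in $I_{x,1}$. Their defects sum to $\gamma_u+\gamma_v$. Say that the class *uses* $x$. Each edge has eight cells, so it is used by exactly four classes.

A nonempty class uses at least one edge, and at most one from each $E_j$. Each part of $J$ therefore contains at most two endpoints of these edges, counted with multiplicity. The vectors $\gamma_v$ in a part are distinct and nonzero, so the zero-sum condition forces each part to contain either no endpoint or two equal endpoints. Thus the edges used form a triangle. These triangles give a 4-fold decomposition.

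Conversely, suppose $J$ has a 4-fold triangle decomposition. For each edge $x=uv$ and each $i$, pair the inner cells of $I_{x,i}$ with the outer cells of $I_{x,1-i}$. This splits the eight cells of $x$ into four matchings of size two, each with total defect $\gamma_u+\gamma_v$. Distribute them among the four occurrences of $x$ in the decomposition. Each occurrence of a triangle receives three pairs from different families, and these form a zero-sum matching. ∎

Take the least $D$ with $2^{D-d}\ge2000\cdot24k$, and form $L$ as in Theorem 2. Its order $4^D$ is polynomial in $k$, and it can be written down in deterministic polynomial time. The choices in Section 4 serve only to prove that a mate exists, and play no part in constructing $L$.

By Theorem 2 and Lemma 6, $L$ has a mate exactly when $J$ has a 4-fold triangle decomposition. This proves Theorem 1(b). ∎

## 6. Resolvability: proof of Theorem 1(c)

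Let $L$ be the square from Section 5, of order $n=4^D$ on $W$. We place it in a Steiner triple system labelled by $W$ so that the labels of every other triple sum to zero. The construction is an instance of filling the holes of a Kirkman frame [20].

### A resolvable system with a subsystem

Put $m=2D+3$ and $K_0=\mathbb F_{2^m}\subseteq K=\mathbb F_{2^{3m}}$. Let
$$Y=(K\times\mathbb F_2)\setminus\{0\},\qquad Y_0=(K_0\times\mathbb F_2)\setminus\{0\}.$$
The triples with sum zero, called *lines*, form a Steiner triple system on $Y$ with a subsystem on $Y_0$.

We use the classical resolution of this system [1, 24], in the explicit form given by Heering and Taranchuk [11]. Colour the line through $(x,a)$ and $(y,b)$ by
$$x^2y+xy^2+(ay+bx)^3.$$
This is well defined because $x^2y+xy^2$ and $ay+bx$ are alternating and $\mathbb F_2$-bilinear. The lines through each point receive every nonzero colour exactly once:

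- Each line through $(x,1)$ contains a unique point $(y,0)$ with $y\neq0$, and has colour $(x+y)^3+x^3$. Cubing is bijective because $K$ has odd degree over $\mathbb F_2$.
- The line through $(x,0)$ and $(tx,b)$ has colour $x^3(t^2+t+b)$. The linear map $(t,b)\mapsto t^2+t+b$ has kernel $\mathbb F_2\times\{0\}$, again because the degree is odd. The nonzero cosets of this kernel correspond to the lines through $(x,0)$.

The same argument applies to $K_0$, so the colouring restricts to a resolution of $Y_0$ with colours $K_0\setminus\{0\}$. Put $h=2^{3m}-2^m$. The lines not contained in $Y_0$ therefore split into $h$ *full* classes, each partitioning $Y$, and $2^m-1$ *partial* classes, each partitioning $Y\setminus Y_0$.

Put $g=h/n=8(2^{2m}-1)$. Label $Y$ by an $\mathbb F_2$-linear map $K\times\mathbb F_2\to W$ whose restriction to $K_0\times\mathbb F_2$ is onto. The labels on each line sum to zero. Each label occurs $2g$ times in $Y\setminus Y_0$.

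### The construction

Let $A$ be the ring $\mathbb F_8\times\mathbb Z_{2^{2m}-1}$, of order $g$. Choose $\theta=(\xi,-1)$ with $\xi\in\mathbb F_8\setminus\mathbb F_2$. Both $\theta$ and $\theta-1$ are units. So colouring $(a,b,a+b)$ by $\theta a+b$ decomposes $C(A)$ into transversals.

Our point set is the disjoint union
$$Y_0\ \cup\ \bigl((\mathbb F_3^2\setminus\{0\})\times A\times W\bigr).$$
Keep the labels on $Y_0$, and label $(x,a,w)$ by $w$. Call the four sets $\{x,-x\}\times A\times W$ *groups*. Take the following triples.

1. Take the lines of $Y_0$.
2. For each group, identify it with $Y\setminus Y_0$ by a label-preserving bijection, and take the lines of $Y$ not contained in $Y_0$.
3. For each affine line of $\mathbb F_3^2$ missing the origin, fix an ordering $(x,y,z)$ of its points. For all $a,b\in A$, place a copy of $C(W)$ on the three sets
$$\{(x,a)\}\times W,\qquad\{(y,b)\}\times W,\qquad\{(z,a+b)\}\times W.$$
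For exactly one choice of affine line, $a$ and $b$, use $L$ instead.

Triples of type 3 cover each pair of points from different groups exactly once. Triples of types 1 and 2 cover every other pair exactly once. We thus have a Steiner triple system $\mathcal S$ of order $8h+2^{m+1}-1=O(n^3)$. It is constructible in polynomial time, since the fields have polynomial size and can be found by exhaustive search.

### Correctness

Suppose $\mathcal S$ is resolvable. The labels are equidistributed over $W$ on each group and on $Y_0\cup\{0\}$, so the labels of all points sum to zero. The only triples with nonzero label sum are the cells of $N$ in the copy of $L$, and their label sums are their defects. The parallel classes therefore partition $N$ into zero-sum matchings. By Theorem 2, $L$ has a mate.

Conversely, suppose $L$ has a mate. Decompose each square of type 3 into $n$ numbered transversals. Fix an affine line $(x,y,z)$ missing the origin, a transversal in the decomposition of $C(A)$, and $i\in[n]$. The $i$th transversals of the corresponding $g$ squares together partition $\{x,y,z\}\times A\times W$. So the triples over this affine line split into $gn=h$ such classes.

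For each group $\{x,-x\}\times A\times W$, the two other affine lines parallel to $\{0,x,-x\}$ partition the remaining six nonzero points of $\mathbb F_3^2$. Combine the $h$ classes over each of these two lines, index by index, with the $h$ full classes of type 2 for that group. Over the four groups, this gives $4h$ parallel classes of $\mathcal S$. They use all triples of type 3 and all full classes.

Finally, combine each of the $2^m-1$ parallel classes of $Y_0$ with the partial class of the same colour in each of the four groups. This completes a resolution.

Thus $\mathcal S$ is resolvable exactly when $L$ has a mate, proving Theorem 1(c). ∎

**Remark.** The squares in Section 3 have even order. Ryser's conjecture (see [21]) predicts that every Latin square of odd order has a transversal, so no hardness is expected there. We do not settle the complexity of finding a *single* parallel class in a complete Steiner triple system, the question considered in [16].
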